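\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\poly}{\mathrm{poly}}

\title{A Simpler Lower Bound for Binary Episode Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{Episode Matching} problem we receive a text $S$ of length $n$ and a pattern $P$ of length $m$, and look for a shortest substring of $S$ of which $P$ is a subsequence. Bille, G{\o}rtz, Mozes, Steiner, and Weimann (2022) proved that an $O((nm)^{1-\epsilon})$ time algorithm would refute the \emph{Strong Exponential Time Hypothesis (SETH)}, even for binary strings and even when $m$ is polynomially smaller than $n$.

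We give a simpler proof of this theorem. Our reduction from Orthogonal Vectors lists the input vectors, replaces every coordinate by at most three bits, and ends every vector with one fixed separator. A pattern vector then fits into one block of the text if it meets an orthogonal vector, and into two blocks in any case. The zero vectors that earlier reductions interleave with the input are not needed, and correctness follows by counting block ends.
\end{abstract}

\section{Introduction}
We call $P$ a \emph{subsequence} of $S$ if the characters of $P$ occur in $S$ in order, though not necessarily consecutively. The \emph{Episode Matching} problem takes a text $S$ of length $n$ and a pattern $P$ of length $m$, and asks for a shortest substring of $S$ of which $P$ is a subsequence.

Das et al.~\cite{Das} posed the problem in 1997 and solved it a logarithmic factor faster than $O(nm)$. The main result of Bille et al.~\cite{Bille} is a conditional lower bound that excludes a polynomial improvement. It is stated under SETH and proved from the Orthogonal Vectors Hypothesis (OVH). In Section~\ref{sec:lower} we prove it anew.

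\begin{theorem}[Bille et al.~\cite{Bille}]\label{thm:main}
Fix $\epsilon>0$ and $0<\alpha\le 1$. If Episode Matching has an $O((nm)^{1-\epsilon})$ time algorithm for binary strings of lengths $n$ and $m=n^{\alpha}$, then OVH and SETH are both false.
\end{theorem}

For $\alpha<1$ we obtain exactly $m=\lfloor n^\alpha\rfloor$. For $\alpha=1$ the condition means $m=\Theta(n)$, as it does in the proof in~\cite{Bille}, because for $m=n$ the problem is only an equality test. (For $\alpha=0$ the lower bound just says that the text has to be read.)

The proof in~\cite{Bille} begins with a reduction over four letters. It places the gadget of the zero vector between every two input vectors in the text, and uses an exchange argument to move an arbitrary alignment onto these extra gadgets. The construction is then made binary with two kinds of separators, at a cost of $\Theta(d^2)$ characters per $d$-dimensional vector. This step requires a second gadget lemma and a second exchange argument, each with two cases, and an error term for the ends of the alignment.

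Our reduction is binary from the start, with one separator and at most $5d+2$ characters per vector. The new idea is to choose the gadgets so that \emph{any two consecutive text blocks can accommodate any pattern vector}. This makes the zero vectors unnecessary, and no alignment ever has to be modified. If there is no orthogonal pair, then every vector gadget and every separator of the pattern reaches the end of a block, and we count these ends.

\medskip
\noindent
{\bf Related work.}
We keep three ingredients of~\cite{Bille}: vector gadgets that turn orthogonality into the subsequence relation, a separator with a run too long to fit in a vector gadget, and detecting an orthogonal pair by the saving of one block.

Kosche et al.~\cite{Kosche} gave another reduction for the decision version of the problem. Like ours, it is analyzed by counting. It also interleaves zero vectors, however, and it uses five letters and treats only $m=\Theta(n)$. Auxiliary vectors play a similar role in the lower bounds for edit distance and longest common subsequence~\cite{BI,BK15}. Encoding coordinates by the lengths of runs is not new either; see, e.g., the lower bound of Boneh et al.~\cite{Boneh} for dynamic time warping. Splitting a set of vectors into groups to obtain unbalanced instances is standard, see~\cite{BK18}.

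A recent preprint~\cite{ETH} announces that the Exponential Time Hypothesis is false, which would refute SETH as well. We have not examined that work and do not use it. The reduction below is unconditional, and the conclusion about OVH does not depend on the status of SETH.

\section{Preliminaries}
Strings and vectors are indexed from $1$. We write $|X|$ for the length of a string $X$, $XY$ for concatenation, and $X^k$ for $k$ consecutive copies of $X$. A \emph{run} is a maximal substring of equal characters. We write $Y\preceq X$ if $Y$ is a subsequence of $X$, that is, if there are positions $j_1<\dots<j_{|Y|}$ with $X[j_k]=Y[k]$ for all $k$. Such positions form an \emph{alignment} of $Y$ in $X$, and its \emph{span} is the interval $[j_1,j_{|Y|}]$. Note that $Y\preceq X$ and $Y'\preceq X'$ imply $YY'\preceq XX'$.

\begin{conjecture}[SETH~\cite{IP}]
For every $\epsilon>0$ there is a $k\ge 3$ such that $k$-SAT on $n$ variables has no $O(2^{(1-\epsilon)n})$ time algorithm.
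\end{conjecture}

\begin{definition}[Orthogonal Vectors (OV)]
The input consists of two sets $A,B\subseteq\{0,1\}^d$. The question is whether some $a\in A$ and $b\in B$ are \emph{orthogonal}, meaning that $a[k]\,b[k]=0$ for all $k$.
\end{definition}

\begin{conjecture}[OVH]
For every $\epsilon>0$, OV with $|A|=|B|=n$ has no $O(n^{2-\epsilon}\poly(d))$ time algorithm.
\end{conjecture}

\noindent
Williams~\cite{Williams} proved that SETH implies OVH. This is the only outside result that we use.

\section{Episode Matching}\label{sec:lower}
This section contains the proof of Theorem~\ref{thm:main}. From here on $n$ and $m$ count vectors, and the string lengths are written $|S|$ and $|P|$. Consider an OV instance $A=\{a_1,\dots,a_n\}$, $B=\{b_1,\dots,b_m\}$ of dimension $d\ge1$. The \emph{coordinate gadgets} and the \emph{separator} are
$$
p(0)=01,\quad p(1)=001,\qquad\quad s(0)=001,\quad s(1)=011,\qquad\quad Z=0^{2d+1}1 .
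$$
For vectors, let $p(b)=p(b[1])\cdots p(b[d])$ and $s(a)=s(a[1])\cdots s(a[d])$.

\medskip
\noindent
{\bf Constructing $P$.}
The pattern lists the vectors of $B$:
$$
P=p(b_1)\,Z\ \ p(b_2)\,Z\ \cdots\ p(b_m)\,Z .
$$
We call the $2m$ strings $p(b_1),Z,\dots,p(b_m),Z$ the \emph{pieces} of $P$.

\medskip
\noindent
{\bf Constructing $S$.}
A \emph{block} is a string $s(a)\,Z$ with $a\in A$. Every block has length $L=5d+2$. The text lists the blocks of $A$, with $2m$ spare copies of the first block at either end:
$$
S=\bigl(s(a_1)\,Z\bigr)^{2m}\ \ s(a_1)\,Z\ \ s(a_2)\,Z\ \cdots\ s(a_n)\,Z\ \ \bigl(s(a_1)\,Z\bigr)^{2m}.
$$

\medskip
\noindent
{\bf Correctness.}
We will see that an orthogonal pair exists exactly when $P$ is a subsequence of a substring of $S$ of length at most $(2m-1)L$. We start with a single pair of vectors.

\begin{lemma}\label{lem:gadget}
Vectors $a,b\in\{0,1\}^d$ are orthogonal if and only if $p(b)\preceq s(a)$.
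\end{lemma}
\begin{proof}
We have $p(0)\preceq s(0)$, $p(0)\preceq s(1)$ and $p(1)\preceq s(0)$, so orthogonality implies $p(b)\preceq s(a)$.

Conversely, an alignment never places characters from two different runs of $p(b)$ in the same run of $s(a)$. Both strings have exactly $2d$ runs, so the $r$th run of $p(b)$ is aligned inside the $r$th run of $s(a)$ for every $r$. Comparing the lengths of the $k$th runs of zeros gives $1+b[k]\le 2-a[k]$, that is, $a[k]\,b[k]=0$.
\end{proof}

\begin{claim}\label{claim:no}
If no pair in $A\times B$ is orthogonal, then the span of every alignment of $P$ in $S$ has more than $(2m-1)L$ positions.
\end{claim}
\begin{proof}
No piece is a subsequence of $s(a)$ for any $a\in A$. For $p(b_j)$ this is Lemma~\ref{lem:gadget}, and for $Z$ it holds because $s(a)$ has at most $2d$ zeros. Every piece ends with a $1$, so no piece is a subsequence of $s(a)\,0^{2d+1}$ either. This string is a block without its last character. Hence the span of each piece contains the last position of the block in which it starts, and this position is a multiple of $L$. The $2m$ pieces have disjoint spans, so the span of $P$ contains at least $2m$ multiples of $L$.
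\end{proof}

\begin{claim}\label{claim:yes}
If $a_i$ and $b_j$ are orthogonal, then $P$ is a subsequence of a substring of $S$ of length $(2m-1)L$.
\end{claim}
\begin{proof}
Both $p(0)$ and $p(1)$ are subsequences of $0101$, and both $s(0)$ and $s(1)$ contain $01$. For \emph{all} vectors $b,a,a'$ we therefore have
$$
p(b)\ \preceq\ (01)^{2d}\ \preceq\ s(a)\,s(a'),
$$
so $p(b)\,Z$ is a subsequence of any two consecutive blocks $s(a)\,Z\,s(a')\,Z$. By Lemma~\ref{lem:gadget}, $p(b_j)\,Z$ is a subsequence of the single block $s(a_i)\,Z$. Take this block together with the $2(j-1)$ blocks before it and the $2(m-j)$ blocks after it, which exist thanks to the spare blocks. Then $P$ is a subsequence of these $2m-1$ blocks, see Figure~\ref{fig:alignment}.
\end{proof}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc|c|c|c|c}
$S$: & $\cdots$ & $s(a_{i-2})\,Z\ \ s(a_{i-1})\,Z$ & $s(a_i)\,Z$ & $s(a_{i+1})\,Z\ \ s(a_{i+2})\,Z$ & $\cdots$\\
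$P$: & $\cdots$ & $p(b_{j-1})\,Z$ & $p(b_j)\,Z$ & $p(b_{j+1})\,Z$ & $\cdots$
\end{tabular}
\caption{In Claim~\ref{claim:yes}, the vector $b_j$ receives one block and every other vector of $B$ receives two.}\label{fig:alignment}
\end{figure}

\noindent
{\bf Analysis.}
Suppose that the algorithm in Theorem~\ref{thm:main} exists, where we may assume $\epsilon<1$. Given an OV instance with two sets of $n$ vectors, let $m=\lceil n^\alpha\rceil\le n$. Cover the second set by $O(n^{1-\alpha})$ subsets of size $m$, and apply the reduction to the first set and each subset. Each resulting instance satisfies
$$
|S|=(n+4m)L\le 5nL \qquad\text{and}\qquad \tfrac45\,mL\le |P|\le mL .
$$

For $\alpha=1$ we already have $|P|=\Theta(|S|)$. For $\alpha<1$ we prepend ones to $S$ until its length is $\lceil |P|^{1/\alpha}\rceil$, after which $|P|=\lfloor |S|^\alpha\rfloor$. No alignment uses the new characters, since $P$ starts with a $0$. The padding is possible because $|P|^{1/\alpha}\ge n(4L/5)^{1/\alpha}\ge 5nL$ once $d$ exceeds a constant depending on $\alpha$, which we ensure at the outset by appending zero coordinates to all vectors.

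In both cases $|S|=O(n\,\poly(d))$ and $|P|=O(n^\alpha\poly(d))$, and the strings can be written down in time linear in their lengths. By Claims~\ref{claim:no} and~\ref{claim:yes}, an orthogonal pair exists if and only if the algorithm returns a substring of length at most $(2m-1)L$ on one of the instances. We have thus solved OV in time
$$
O\Bigl(n^{1-\alpha}\bigl(n+n^{(1+\alpha)(1-\epsilon)}\bigr)\poly(d)\Bigr)
=O\bigl(n^{2-\min\{\alpha,\epsilon\}}\poly(d)\bigr).
$$
So OVH is false, and hence so is SETH. The proof of Theorem~\ref{thm:main} is complete.

\end{document}
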